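\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\Z}{\mathbb{Z}}

\title{Amenability of the algebra of an ample groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Steinberg algebra of an ample groupoid with compact space of identities is amenable precisely when the groupoid has F{\o}lner sets in its fibres.
Amenability is therefore independent of the field, which answers a question of Herrera and Rubiano.
The same condition is equivalent to two-sided amenability and to the strong rank condition, and its failure is witnessed by a single matrix that is injective over every ring of coefficients.
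We deduce a criterion for the algebra of an inverse monoid to be amenable, and we show that for monoids which are not inverse the answer can depend on the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the following theorem, whose terms are defined below.
The groupoid is not assumed to be Hausdorff or second countable.

\begin{theorem}[F{\o}lner alternative]\label{thm:main}
Let $G$ be an ample groupoid with compact space of identities and let $K$ be a field.
Then the following are equivalent.
\begin{enumerate}
\item $G$ is fibrewise amenable.
\item The Steinberg algebra $A_K(G)$ is amenable.
\item $A_K(G)$ is two-sided amenable.
\item $A_K(G)$ satisfies the strong rank condition.
\end{enumerate}
Moreover, the isoperimetric constants $\lambda(T)$ and $\lambda_K(T)$ are equal for every test set $T$.
If the conditions fail, then for some $n\geq 1$ there is an $n\times 2n$ matrix over $A_{\Z}(G)$ that defines an injection $A_R(G)^{2n}\rightarrow A_R(G)^n$ for every ring $R$.
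\end{theorem}

Herrera and Rubiano \cite[Section~7]{HR} note that amenability of the algebra is independent of the field for groups and for global actions on compact spaces, and they ask what happens for general ample groupoids.
They also ask for an algebraic alternative to the F{\o}lner condition, observing that paradoxical compact-open sets of identities cannot account for all of its failures.
Theorem~\ref{thm:main} answers both questions.

For groups, the equivalence of (1) and (2) is due to Bartholdi \cite{B1}, and that of (1) and (4) comes from the work of Bartholdi and Kielak \cite{B2} and Kropholler and Lorensen \cite{KL}.
For Leavitt path algebras, amenability was studied in \cite{ALLW} and the strong rank condition in \cite{LO}; for semigroup algebras, see \cite{ALM}.
We adapt two of Bartholdi's arguments: the averaging in Section~2.2 comes from \cite{B1} and the counting in Section~2.4 comes from \cite{B2}.
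To these we add the passage between the algebra and the fibres, the construction of two-sided F{\o}lner subspaces, and a way of choosing the matrix that does not involve the field.

Background on ample groupoids and their algebras can be found in \cite{Paterson, Steinberg}.
Rings are unital and non-zero.
We write $\dd(g)=g^{-1}g$ and $\rr(g)=gg^{-1}$, and we denote the space of identities of $G$ by $X$.
It is a non-empty, compact, totally disconnected Hausdorff space.
The {\em fibre} over $x\in X$ is $G_x=\dd^{-1}(x)$.
The compact-open partial bisections of $G$ form a basis for its topology, and under multiplication of subsets they form a Boolean inverse monoid $\KB(G)$.
If $U\in\KB(G)$ contains an element $u$ with $\dd(u)=\rr(g)$, then we put $Ug=ug$; otherwise $Ug$ is undefined.
In this way, $U$ acts on each fibre as a partial injection.

For a ring $R$, the {\em Steinberg algebra} $A_R(G)$ consists of the functions $G\rightarrow R$ that are $R$-linear combinations of the characteristic functions $\chi_U$, where $U\in\KB(G)$.
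The product is convolution, so that $\chi_U\chi_V=\chi_{UV}$.
Each $a\in A_R(G)$ has finite support in each fibre, and
\begin{equation}\label{eq:action}
(\chi_Ua)(h)=
\begin{cases}
a(g)&\text{if } h=Ug,\\
0&\text{if there is no such } g.
\end{cases}
\end{equation}

An algebra $A$ over $K$ is {\em amenable} \cite{Elek} if for every finite subset $\mathcal{A}$ and every $\varepsilon>0$ there is a non-zero finite-dimensional subspace $W$ with
$\dim(W+\mathcal{A}W)\leq(1+\varepsilon)\dim W$.
It is {\em two-sided amenable} if the same holds with $W+\mathcal{A}W+W\mathcal{A}$ on the left.
A ring $A$ satisfies the {\em strong rank condition} if there is no injective homomorphism of right modules $A^m\rightarrow A^n$ with $m>n$.

\medskip
\noindent
{\bf Definition.}
A {\em test set} is a finite subset $T\subseteq\KB(G)$ that contains $X$.
For $F\subseteq G$, let $TF$ be the set of all defined products $Ug$ with $U\in T$ and $g\in F$.
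For a subspace $W\subseteq A_K(G)$, put $TW=\sum_{U\in T}\chi_UW$.
The {\em isoperimetric constants} of $T$ are
$$\lambda(T)=\inf_F\frac{|TF|}{|F|}
\qquad\text{and}\qquad
\lambda_K(T)=\inf_W\frac{\dim TW}{\dim W},$$
where $F$ is finite and non-empty, and $W$ is finite-dimensional and non-zero.
Following Ma and Wu \cite{MW}, we call $G$ {\em fibrewise amenable} if $\lambda(T)=1$ for every test set $T$.
\medskip

Since the $\chi_U$ span $A_K(G)$, this algebra is amenable exactly when $\lambda_K(T)=1$ for every test set $T$.
We record two elementary lemmas.

\begin{lemma}\label{lem:basic}
Let $T$ be a test set.
\begin{enumerate}
\item If $F\subseteq G$ is finite and non-empty, then some non-empty $F_x=F\cap G_x$ satisfies $|TF_x|/|F_x|\leq|TF|/|F|$.
\item The set $T^k$ of all products of $k$ elements of $T$ is a test set, and $\lambda(T^k)\geq\lambda(T)^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
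(1) The set $TF$ is the disjoint union of the sets $TF_x$.

(2) This follows by induction from $T^kF=T(T^{k-1}F)$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\mu$ and $\nu$ be finitely supported non-negative functions on a set, with $\mu\neq0$.
Then there is $c\geq0$ such that $\{\mu>c\}$ is non-empty and
$$\frac{|\{\nu>c\}|}{|\{\mu>c\}|}\leq\frac{\sum\nu}{\sum\mu}.$$
\end{lemma}
\begin{proof}
We have $\sum\mu=\int_0^\infty|\{\mu>c\}|\,dc$, and likewise for $\nu$.
If the inequality failed for all $0\leq c<\max\mu$, then integration would give $\sum\nu>\sum\nu$.
\end{proof}

\begin{remark}{\em
Nothing is lost by assuming that $X$ is compact.
If it is not, then for any finite $T\subseteq\KB(G)$ there is a non-empty compact-open $V\subseteq X$ that misses $\dd(U)$ and $\rr(U)$ for all $U\in T$.
The subspace $K\chi_V$ is annihilated by $T$ on both sides, so the algebra is amenable over every field.
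Theorem~\ref{thm:main} still applies to each reduction of $G$ to a non-empty compact-open set of identities.}
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

There are four steps.
The first two show that $\lambda(T)=\lambda_K(T)$.
The third produces two-sided F{\o}lner subspaces and the fourth produces the matrix.

\subsection{From sets to subspaces}

A finite part of a fibre can be thickened to a family of partial bisections on which a test set acts in the same way.

\begin{lemma}\label{lem:thicken}
Let $T$ be a test set and let $F\subseteq G_x$ be finite and non-empty.
Then there are a compact-open neighbourhood $V$ of $x$ in $X$, as small as we please, and elements $B_g\in\KB(G)$ for $g\in TF$, with the following properties.
\begin{enumerate}
\item $g\in B_g$ and $\dd(B_g)=V$.
\item If $U\in T$ and $g\in F$, then $UB_g=B_{Ug}$ when $Ug$ is defined, and $UB_g=\varnothing$ when it is not.
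\item The functions $\chi_{B_g}$ are linearly independent over every ring.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $g\in TF$, choose $B'_g\in\KB(G)$ containing $g$.
Let $U\in T$ and $g\in F$.
If $Ug$ is defined, then $\dd(UB'_g\cap B'_{Ug})$ is an open neighbourhood of $x$ over which the partial bisections $UB'_g$ and $B'_{Ug}$ coincide.
If $Ug$ is undefined, then $\rr(g)$ lies outside the closed set $\dd(U)$.
In that case $\{\dd(b)\colon b\in B'_g,\ \rr(b)\notin\dd(U)\}$ is an open neighbourhood of $x$ over which $UB'_g$ is empty.

Let $V$ be a compact-open neighbourhood of $x$ contained in these finitely many sets and in every $\dd(B'_g)$.
Then the sets $B_g=B'_gV$ satisfy (1) and (2).
The restriction of $\chi_{B_g}$ to $G_x$ is the point mass at $g$, which gives (3).
\end{proof}

\begin{proposition}\label{prop:easy}
Let $R$ be a ring.
\begin{enumerate}
\item $\lambda_K(T)\leq\lambda(T)$ for every test set $T$.
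\item If $G$ is fibrewise amenable and $R$ satisfies the strong rank condition, then so does $A_R(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:basic}, we need only consider sets $F$ lying in one fibre.
Let $W$ be spanned by the $\chi_{B_g}$ with $g\in F$.
By Lemma~\ref{lem:thicken}, we have $\dim W=|F|$ and $\dim TW=|TF|$.

(2) Let $M$ be an $n\times m$ matrix over $A_R(G)$ with $m>n$.
Choose a test set $T$ such that the entries of $M$ are combinations of the $\chi_U$ with $U\in T$.
Then choose $F$ in one fibre with $m|F|>n|TF|$.
Let $W$ and $W'$ be the free right $R$-modules with bases $\{\chi_{B_g}\colon g\in F\}$ and $\{\chi_{B_g}\colon g\in TF\}$.
Multiplication by $M$ is an $R$-linear map $W^m\rightarrow(W')^n$.
Its domain has larger rank than its codomain, so it has a non-zero kernel.
\end{proof}

\subsection{From subspaces to sets}

Let $\Omega$ be a set and let $W$ be a finite-dimensional subspace of the vector space $K\Omega$ with basis $\Omega$.
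Choose a finite set $Y\subseteq\Omega$ that contains the supports of all the elements of $W$.
Given a linear order on $Y$, a {\em leading point} of $W$ is the largest element of the support of some non-zero $w\in W$.
By Gaussian elimination, there are exactly $\dim W$ leading points.

Define $\mu_W(\omega)$ to be the probability that $\omega$ is a leading point of $W$ for a uniformly random order on $Y$.
A uniformly random order induces a uniformly random order on each subset, so $\mu_W$ does not depend on the choice of $Y$.
We have
$$0\leq\mu_W\leq1\qquad\text{and}\qquad\sum\mu_W=\dim W.$$

\begin{lemma}\label{lem:lead}
Let $t$ be a partial injection of $\Omega$, extended to a linear map on $K\Omega$ that kills the points where $t$ is undefined.
Let $W$ and $W'$ be finite-dimensional subspaces with $tW\subseteq W'$.
Then $\mu_{W'}(t\omega)\geq\mu_W(\omega)$ whenever $t\omega$ is defined.
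\end{lemma}
\begin{proof}
Choose $Y$ for $W$ with $\omega\in Y$, and let $Y_0$ be the set of points of $Y$ at which $t$ is defined.
Let $W_0$ be the image of $W$ under the coordinate projection onto $KY_0$.
If $\omega$ is the largest point in the support of $w$, then it is also the largest point in the support of the projection of $w$.
Thus $\mu_W(\omega)\leq\mu_{W_0}(\omega)$.
The bijection $t\colon Y_0\rightarrow tY_0$ carries $W_0$ onto $tW$, so $\mu_{W_0}(\omega)=\mu_{tW}(t\omega)$.
Finally, every leading point of $tW$ is a leading point of $W'$.
\end{proof}

Call a subset $Z\subseteq X$ {\em separating} if the only element of $A_K(G)$ that vanishes on $\dd^{-1}(Z)$ is zero.
The set $X$ itself is separating.
A smaller separating set will be used in Section~3.3.

\begin{proposition}\label{prop:hard}
Let $Z$ be separating, let $T$ be a test set, and let $W\subseteq A_K(G)$ be non-zero and finite-dimensional.
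Then there are $x\in Z$ and a finite non-empty set $F\subseteq G_x$ such that
$$\frac{|TF|}{|F|}\leq\frac{\dim TW}{\dim W}.$$
In particular, $\lambda(T)\leq\lambda_K(T)$.
\end{proposition}
\begin{proof}
The space $TW$ is finite-dimensional and contains $W$.
So there is a finite set $Z_0\subseteq Z$ such that restriction to $\Omega=\dd^{-1}(Z_0)$ is injective on $TW$.
The restrictions are finitely supported, and we identify $W$ and $TW$ with their images in $K\Omega$.
By (\ref{eq:action}), left multiplication by $\chi_U$ becomes the linear extension of $g\mapsto Ug$.

Put $\mu=\mu_W$ and $\nu=\mu_{TW}$.
Lemma~\ref{lem:lead} shows that
\begin{equation}\label{eq:levels}
T\{\mu>c\}\subseteq\{\nu>c\}\qquad\text{for all }c\geq0.
\end{equation}
By Lemma~\ref{lem:level}, one of the non-empty sets $\{\mu>c\}$ satisfies the required inequality.
Part (1) of Lemma~\ref{lem:basic} then gives such a set in a single fibre.
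\end{proof}

\subsection{Two-sided subspaces}

The natural candidates for a two-sided F{\o}lner subspace are the products $B_gB_{g'}^{-1}$.
Isotropy can make these overlap in complicated ways.
We avoid this by moving from $x$ to a nearby open set on which any two of them are equal or disjoint.

\begin{lemma}\label{lem:generic}
Let $B_1,\ldots,B_q\in\KB(G)$ have the same non-empty domain $V$.
Then there is a non-empty compact-open $V'\subseteq V$ such that any two of the non-empty sets $B_iV'B_j^{-1}$ are equal or disjoint.
\end{lemma}
\begin{proof}
Let $\mathcal{C}$ be the set of all products $B_k^{-1}B_i$.
Call $g$ a {\em loop at} $v$ if $\dd(g)=\rr(g)=v$.
We first choose $V'$ so that the following hold for all $C,C'\in\mathcal{C}$.
\begin{enumerate}
\item[(a)] Either $V'CV'=\varnothing$, or $C$ contains a loop at every point of $V'$.
\item[(b)] The sets $CV'$ and $C'V'$ are equal or disjoint.
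\end{enumerate}
These are finitely many conditions, and each is inherited by smaller sets.
So it is enough to show that each can be achieved by shrinking a given non-empty compact-open set $V'$.

For (a), suppose that $C$ contains no loop at some $v\in V'$.
Then either $v$ lies outside the closed set $\dd(C)$, or $C$ moves $v$ to a different point.
Since $X$ is Hausdorff, in both cases a small compact-open neighbourhood $V''$ of $v$ satisfies $V''CV''=\varnothing$.
For (b), suppose that $CV'$ meets $C'V'$.
Then any non-empty compact-open subset $V''$ of the open set $\dd(CV'\cap C'V')$ satisfies $CV''=C'V''$.

Now suppose that $B_iV'B_j^{-1}$ meets $B_kV'B_l^{-1}$.
Then $b_ib_j^{-1}=b_kb_l^{-1}$ for some elements of $B_i,B_j,B_k,B_l$, respectively, whose domains lie in $V'$.
Put $C=B_k^{-1}B_i$ and $C'=B_l^{-1}B_j$.
The element $b_k^{-1}b_i=b_l^{-1}b_j$ belongs to both $V'CV'$ and $V'C'V'$.
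By (a) and (b), the sets $CV'$ and $C'V'$ are the same partial bisection $D$, and $\dd(D)=\rr(D)=V'$.

The set $B_kD$ is contained in $B_iV'$, and both have domain $V'$.
Hence $B_kD=B_iV'$, and similarly $B_lD=B_jV'$.
It follows that
$$B_iV'B_j^{-1}=B_kDD^{-1}B_l^{-1}=B_kV'B_l^{-1}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:two}
If $G$ is fibrewise amenable, then $A_K(G)$ is two-sided amenable.
\end{proposition}
\begin{proof}
Let $T$ be a test set, which we may enlarge so that it is closed under inverses.
Let $F$ be a finite non-empty subset of a fibre.
Take the sets $B_g$, for $g\in TF$, from Lemma~\ref{lem:thicken}, and apply Lemma~\ref{lem:generic} to them.
Put
$$P(g,g')=B_gV'B_{g'}^{-1}\qquad(g,g'\in TF),$$
and let $\Omega$ be the set of these partial bisections.
Distinct elements of $\Omega$ are disjoint and non-empty, so their characteristic functions are linearly independent.

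For $P\in\Omega$, let $\mu(P)$ be the number of pairs $(g,g')\in F\times F$ with $P(g,g')=P$.
Let $\nu(P)$ be the number of such pairs in $TF\times TF$.
Then $\sum\mu=|F|^2$ and $\sum\nu=|TF|^2$.

Suppose that $\mu(P)>0$, that $U\in T$ and that $UP\neq\varnothing$.
By part (2) of Lemma~\ref{lem:thicken}, for every pair $(g,g')$ counted by $\mu(P)$ the product $Ug$ is defined and $UP=P(Ug,g')$.
The map $(g,g')\mapsto(Ug,g')$ is injective.
Thus $UP\in\Omega$ and $\nu(UP)\geq\mu(P)$.
In the same way, if $PU^{-1}\neq\varnothing$, then $PU^{-1}=P(g,Ug')\in\Omega$ and $\nu(PU^{-1})\geq\mu(P)$.

Choose $c$ as in Lemma~\ref{lem:level}, and let $W$ be spanned by the $\chi_P$ with $\mu(P)>c$.
For $U\in T$, both $\chi_UW$ and $W\chi_U$ lie in the span of the $\chi_P$ with $\nu(P)>c$.
Therefore
$$\dim\sum_{U\in T}(\chi_UW+W\chi_U)\leq\left(\frac{|TF|}{|F|}\right)^2\dim W.$$
By hypothesis, $F$ can be chosen to make the ratio as close to $1$ as we wish.
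\end{proof}

\subsection{The matrix}

We need two auxiliary constructions.
The first is a version of the set system used in \cite{B2}.
Write $H_m=1+\frac12+\cdots+\frac1m$.

\begin{lemma}\label{lem:sets}
Let $T$ be a set with $m\geq1$ elements.
There is a family $(J_y)_{y\in Y}$ of subsets of $T$, with $|Y|=m!\,H_m$, such that whenever $t\in I\subseteq T$ there are exactly $m!/|I|$ indices $y$ with $J_y\cap I=\{t\}$.
\end{lemma}
\begin{proof}
For $1\leq j\leq m$, list each subset of size $j$ exactly $(j-1)!\,(m-j)!$ times.
The list has $\sum_j m!/j$ terms.
If $t\in J$ and $|J|=j$, then $(j-1)!\,(m-j)!$ is the number of linear orders on $T$ for which $J=\{s\colon s\leq t\}$.
So the number of indices with $J_y\cap I=\{t\}$ is the number of linear orders in which $t$ is the least element of $I$.
This is $m!/|I|$.
\end{proof}

The second construction supplies what are called exceptional sequences in number theory \cite{Lenstra}.
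They replace the choice of generic matrices over a large field.

\begin{lemma}\label{lem:units}
For every $q\geq1$ there is a commutative ring $O$, free of finite rank over $\Z$, containing elements $\omega_1,\ldots,\omega_q$ such that $\omega_i-\omega_j$ is a unit whenever $i\neq j$.
\end{lemma}
\begin{proof}
For $q=1$, take $O=\Z$ and $\omega_1=0$.
Given $O$ and $\omega_1,\ldots,\omega_q$, put
$$O'=O[z]\big/\big((z-\omega_1)\cdots(z-\omega_q)-1\big).$$
This ring is free of rank $q$ over $O$, and each $z-\omega_i$ is a unit in it.
Let $\omega_{q+1}$ be the image of $z$.
\end{proof}

\begin{proposition}\label{prop:matrix}
Suppose that $G$ is not fibrewise amenable.
Then for some $n\geq1$ there is an $n\times2n$ matrix over $A_{\Z}(G)$ that is injective on $A_R(G)^{2n}$ for every ring $R$.
\end{proposition}
\begin{proof}
Choose a test set $T_0$ with $\lambda(T_0)>1$.
Put $T=T_0^k$ and $m=|T|$.
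Then $H_m\leq1+k\log|T_0|$, whereas $\lambda(T)\geq\lambda(T_0)^k$ by Lemma~\ref{lem:basic}.
We may therefore fix $k$ so that $\lambda(T)\geq2H_m$.

Take $(J_y)_{y\in Y}$ from Lemma~\ref{lem:sets} and put $N=2|Y|$.
Thus $N\leq m!\,\lambda(T)$.
By Lemma~\ref{lem:units}, choose a ring $O$ and elements $\omega_{y,U}\in O$, indexed by the pairs with $y\in Y$ and $U\in J_y$, whose pairwise differences are units.

Let $R$ be a ring and put $E=O\otimes_{\Z}A_R(G)$.
Since $O$ is free over $\Z$, we may regard the elements of $E$ as functions from $G$ to $O\otimes_{\Z}R$.
Define $\Phi\colon E^N\rightarrow E^Y$ by
$$\Phi(\xi_0,\ldots,\xi_{N-1})_y=\sum_{U\in J_y}\chi_U\sum_{i=0}^{N-1}\omega_{y,U}^{\,i}\,\xi_i.$$
Fix a basis of $O$, with $e$ elements say, and put $n=e|Y|$.
Then $\Phi$ is left multiplication by an $n\times2n$ matrix over $A_{\Z}(G)$ that does not depend on $R$.

Suppose that $\Phi(\xi)=0$ and $\xi\neq0$.
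Choose $x$ so that the finite set $F=\{g\in G_x\colon\xi(g)\neq0\}$ is non-empty.
For $h\in TF$, put $I_h=\{U\in T\colon h\in UF\}$.
Each $U$ acts injectively, so
$$\sum_{g\in F}\ \sum_{U\in T,\ Ug\text{ defined}}\frac1{|I_{Ug}|}
=\sum_{h\in TF}\ \sum_{U\in I_h}\frac1{|I_h|}
=|TF|\geq\lambda(T)|F|.$$
Fix $g\in F$ for which the inner sum on the left is at least $\lambda(T)$.
By Lemma~\ref{lem:sets}, there are at least $m!\,\lambda(T)\geq N$ pairs $(y,U)$ such that $Ug$ is defined and $J_y\cap I_{Ug}=\{U\}$.

For such a pair, evaluate $\Phi(\xi)_y$ at $Ug$ using (\ref{eq:action}).
If $U'\in J_y$ and $U'\neq U$, then $Ug\notin U'F$, so the term belonging to $U'$ vanishes.
What remains is
$$\sum_{i=0}^{N-1}\omega_{y,U}^{\,i}\,\xi_i(g)=0.$$
Any $N$ of these equations have as their coefficient matrix a Vandermonde matrix whose determinant is a unit of $O$.
Hence $\xi(g)=0$, which contradicts $g\in F$.
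\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:easy} and \ref{prop:hard} give $\lambda_K(T)=\lambda(T)$, and so (1) and (2) are equivalent.
Proposition~\ref{prop:two} shows that (1) implies (3), and (3) implies (2) by definition.
Fields satisfy the strong rank condition, so (1) implies (4) by Proposition~\ref{prop:easy}.
Proposition~\ref{prop:matrix} gives the last assertion of the theorem, and with it the implication from (4) to (1).
\end{proof}

\section{Applications and examples}

\subsection{Change of coefficients and Morita equivalence}

\begin{corollary}
Let $R$ be a ring.
Then $A_R(G)$ satisfies the strong rank condition if and only if $R$ does and $G$ is fibrewise amenable.
\end{corollary}
\begin{proof}
Sufficiency is Proposition~\ref{prop:easy}.
An injective matrix over $R$ acts injectively on columns of $R$-valued functions, so $R$ inherits the condition from $A_R(G)$.
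Fibrewise amenability is necessary by Proposition~\ref{prop:matrix}.
\end{proof}

The definition of amenability refers to dimensions over a field, but for Steinberg algebras it can be read off from the category of modules.

\begin{corollary}\label{cor:morita}
Let $G$ and $H$ be ample groupoids with compact spaces of identities, and let $K$ and $L$ be fields.
If the rings $A_K(G)$ and $A_L(H)$ are Morita equivalent, then one is amenable if and only if the other is.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it is enough to recall why the strong rank condition is Morita invariant.
If a ring $A$ fails it, then there is $n$ such that $A^{n+1}$ embeds in $A^n$.
By iteration, every $A^N$ embeds in $A^n$.
Let $P$ be a progenerator, so that $P$ embeds in some $A^k$ and $A$ embeds in some $P^l$.
Then we have embeddings
$$P^{ln+1}\rightarrow A^{k(ln+1)}\rightarrow A^n\rightarrow P^{ln}.$$
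A Morita equivalence preserves embeddings and takes a suitable $P$ to the regular module of the other ring.
\end{proof}

For instance, if a compact-open set $V\subseteq X$ meets every orbit, then $\chi_V$ is a full idempotent whose corner is the algebra of the reduction $VGV$.
So $A_K(G)$ is amenable if and only if $A_K(VGV)$ is.

\subsection{Proper amenability}

An algebra is {\em properly amenable} \cite{ALLW} if the subspace $W$ in the definition of amenability can be chosen to contain any given finite set.
For an infinite-dimensional algebra, this is the same as asking that $W$ can be chosen of arbitrarily large dimension.
Indeed, adding a fixed finite-dimensional subspace to a large $W$ has little effect on the ratio of dimensions.

\begin{proposition}
The algebra $A_K(G)$ is properly amenable if and only if either $G$ is finite or, for every test set $T$ and every $\varepsilon>0$, there are arbitrarily large finite sets $F\subseteq G$ with $|TF|\leq(1+\varepsilon)|F|$.
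In particular, proper amenability is independent of $K$.
\end{proposition}
\begin{proof}
Given a finite non-empty set $F\subseteq G$, apply Lemma~\ref{lem:thicken} in each fibre that it meets, using pairwise disjoint neighbourhoods.
This produces a subspace $W$ with $\dim W=|F|$ and $\dim TW=|TF|$.
It follows that $A_K(G)$ is finite-dimensional exactly when $G$ is finite, and that the stated condition is sufficient.

Conversely, suppose that $\dim W\geq2N$ and $\dim TW\leq(1+\varepsilon)\dim W$.
In the notation of the proof of Proposition~\ref{prop:hard}, put $F_c=\{\mu>c\}$.
By (\ref{eq:levels}),
$$\int_0^1|F_c|\,dc=\dim W
\qquad\text{and}\qquad
\int_0^1\big(|TF_c|-|F_c|\big)\,dc\leq\varepsilon\dim W,$$
and both integrands are non-negative.
The values of $c$ with $|F_c|<N$ contribute at most half of the first integral.
Therefore some $c$ satisfies both $|F_c|\geq N$ and $|TF_c|\leq(1+2\varepsilon)|F_c|$.
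\end{proof}

\subsection{Inverse monoids}

Let $S$ be an inverse monoid with zero, where $0\neq1$, and let $K_0S$ be its contracted algebra.
For $s\in S$ and non-zero $a\in S$, put $s\cdot a=sa$ if $aa^{-1}\leq s^{-1}s$, and leave $s\cdot a$ undefined otherwise.
This is the Sch\"utzenberger action of $S$ on its non-zero $\mathcal{L}$-classes
$$L_e=\{a\in S\colon a^{-1}a=e\}.$$

\begin{theorem}\label{thm:inverse}
The following are equivalent.
\begin{enumerate}
\item For every finite $T\subseteq S$ and every $\varepsilon>0$, some non-zero $\mathcal{L}$-class has a finite non-empty subset $F$ with $|F\cup T\cdot F|\leq(1+\varepsilon)|F|$.
\item $K_0S$ is amenable.
\item $K_0S$ is two-sided amenable.
\item $K_0S$ satisfies the strong rank condition.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be Paterson's universal groupoid of $S$ \cite{Paterson}, taken in the version for semigroups with zero.
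We use its description in \cite[Section~2.3]{Lawson}.
The elements of $G$ are the proper filters of $S$, and the set $U_s$ of those containing $s$ is a compact-open partial bisection.
In particular, $X=U_1$ is compact.
By Steinberg's theorem \cite[Theorem~6.3]{Steinberg}, after factoring out the zero, the map $s\mapsto\chi_{U_s}$ extends to an isomorphism $K_0S\cong A_K(G)$.
So (2), (3) and (4) are equivalent by Theorem~\ref{thm:main}.
They hold exactly when $\lambda_K$ takes the value $1$ on every test set consisting of sets $U_s$, since the functions $\chi_{U_s}$ span the algebra.

Write $a^{\uparrow}=\{s\in S\colon a\leq s\}$, and let $Z$ be the set of filters $e^{\uparrow}$ with $e$ a non-zero idempotent.
The fibre over $e^{\uparrow}$ is $\{a^{\uparrow}\colon a\in L_e\}$.
The product $U_sa^{\uparrow}$ is defined exactly when $s\cdot a$ is, and it then equals $(sa)^{\uparrow}$.
Thus (1) implies (2) by Proposition~\ref{prop:easy}.

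For the converse, by Proposition~\ref{prop:hard} it is enough to show that $Z$ is separating.
Let $\sum c_ss$ be a non-zero element of $K_0S$, and let $a$ be maximal among the elements with $c_a\neq0$.
The corresponding function takes the value $\sum_{s\geq a}c_s=c_a\neq0$ at $a^{\uparrow}$.
\end{proof}

\subsection{Monoids that are not inverse}

Independence of the field in Theorem~\ref{thm:inverse} relies on $S$ being inverse, as the following construction shows.

\begin{proposition}
For each prime $p$ there is a finitely generated monoid with zero $S$ such that $K_0S$ is amenable if and only if $K$ has characteristic $p$.
\end{proposition}
\begin{proof}
The group $P=(\Z/p\Z)^2$ has $p+1$ subgroups of order $p$.
Let $\Sigma_1$ and $\Sigma_2$ be disjoint alphabets, each in bijection with the set of these subgroups.
Put $\Sigma=\Sigma_1\cup\Sigma_2$, and write $P_a$ for the subgroup that corresponds to the letter $a$.
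Define
$$\Omega=P\sqcup\{(wa,c)\colon w\in\Sigma^{\ast},\ a\in\Sigma,\ c\in P/P_a\}.$$
The free monoid $\Sigma^{\ast}$ acts on $\Omega$ by $a\cdot q=(a,q+P_a)$ for $q\in P$, and by $a\cdot(u,c)=(au,c)$.

Put $S=\Sigma^{\ast}\sqcup\Omega\sqcup\{0\}$.
Words multiply each other by concatenation and multiply elements of $\Omega$ on the left by this action.
For $\omega\in\Omega$, we put $\omega1=\omega$ and $\omega s=0$ when $s\neq1$.
A product of three non-identity elements is zero under both bracketings unless its first two factors are words, and in that case the two bracketings also agree.
So $S$ is a monoid with zero, and it is generated by $\Sigma\cup P$.

Suppose that $K$ has characteristic $p$.
The sum $v$ of the elements of $P$ in $K_0S$ is annihilated on the left by every letter and by every element of $\Omega$.
Thus $Kv$ is a left ideal and $K_0S$ is amenable.

Now suppose that $p\neq0$ in $K$.
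Let $a\in\Sigma$.
Left multiplication by $a$ is injective on the basis elements outside $P$, and their images lie outside $aP$.
So its kernel consists of the elements of the span of $P$ whose coefficients sum to zero on each coset of $P_a$.
Identify this span with the group algebra $KP$, and write $\sigma_Q$ for the sum of the elements of a subgroup $Q$.
The kernel is then the annihilator of $\sigma_{P_a}$ in $KP$.

For $i=1,2$, we have
$$\sum_{a\in\Sigma_i}\sigma_{P_a}=p\cdot1_{KP}+\sigma_P,$$
and $\sigma_P$ is a multiple of each $\sigma_{P_a}$.
It follows that the kernels of the letters in $\Sigma_i$ have zero intersection.
Hence $\sum_{a\in\Sigma_i}\dim aW\geq\dim W$ for every finite-dimensional subspace $W$ of $K_0S$.
The subspaces $aK_0S$, for $a\in\Sigma$, are spanned by disjoint sets of basis elements.
Therefore $\dim\Sigma W\geq2\dim W$, and $K_0S$ is not amenable.
\end{proof}

\end{document}
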